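\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ends}{\operatorname{end}}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\begin{document}
\title[Equilibrium states in nonpositive curvature]{Equilibrium States for Geodesic Flows on Noncompact Manifolds of Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete nonpositively curved manifold with non-elementary fundamental group and a closed rank one geodesic, and a potential whose local H\"older norms grow at most exponentially. If the pressure of the regular set is finite, we prove that it is attained by at most one regular invariant probability. It is attained exactly when there is a finite Gibbs measure integrating the negative part of the potential. No pressure gap, Bowen property, lower curvature bound, or finiteness of the topological entropy is assumed. The growth condition is optimal: uniqueness fails for every superexponential rate, already for bounded potentials on hyperbolic surfaces.

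Bounded distortion along singular geodesics rules out singular equilibrium states, and the zero potential gives the theorem of Liu and Liu on measures of maximal entropy. For subexponential growth we also characterize existence by the divergence of a restricted Poincar\'e series and identify the limits of maximizing sequences.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An equilibrium state of a potential $F$ is an invariant probability that maximizes the sum of its entropy and the integral of $F$. Measures of maximal entropy correspond to $F=0$. For a geodesic flow, one asks when such a probability exists, whether it is unique, and whether it comes from conformal measures on the ideal boundary.

On a closed negatively curved manifold, every H\"older potential has a unique equilibrium state \cite{BR}. On closed rank one manifolds of nonpositive curvature, Knieper proved uniqueness for $F=0$ \cite{Kn}. Burns, Climenhaga, Fisher, and Thompson treated H\"older potentials for which the singular set does not carry the full pressure \cite{BCFT}, and Lima and Poletti gave another proof by symbolic dynamics \cite{LiPo}. Under this pressure gap and a further hypothesis, Wu obtained the equilibrium state from a Patterson--Sullivan construction \cite{Wu}.

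Without compactness, an equilibrium state need not exist. In pinched negative curvature with bounded curvature derivatives, Otal and Peign\'e showed that a measure of maximal entropy exists exactly when the Bowen--Margulis--Sullivan (BMS) measure is finite, and that it is then unique \cite{OP}. Paulin, Pollicott, and Schapira extended this to H\"older potentials and Gibbs measures \cite{PPS}. Gou\"ezel, Schapira, and Tapie deduced finiteness of the Gibbs measure from a pressure gap at infinity \cite{GST}. Climenhaga, Thompson, and Wang removed the pinching from the existence and uniqueness statement in negative curvature. They assume finite entropy and a strongly positively recurrent potential that is bounded above and has the Bowen property \cite{CTW}.

For noncompact manifolds of nonpositive curvature, Link and Picaud proved the Hopf--Tsuji--Sullivan dichotomy \cite{LP}. Using it, Liu and Liu recently extended the Otal--Peign\'e theorem to all such manifolds with non-elementary fundamental group, finite critical exponent, and a closed rank one geodesic \cite[Theorem~1.1]{LL}.

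This paper extends their theorem from the zero potential to locally H\"older potentials, in the optimal range of growth of the H\"older norms. The proofs in \cite{OP,PPS,LL} compare a maximizing probability with a conformal density constructed in advance. For a general potential in nonpositive curvature, Patterson's construction does not supply such a density. Asymptotic rays may converge slowly or not at all, so the Gibbs cocycle is defined on only part of the boundary, and orbit integrals can have unbounded distortion.

We proceed in the opposite order and extract the conformal measures from the maximizing probability. A fixed deck transformation is inserted at a small proportion of the possible places along typical orbit segments. Counting the resulting segments shows that the pressure would be exceeded unless the geodesic current transforms conformally in each endpoint separately. This is a geometric form of the Lanford--Ruelle theorem \cite{LR}, and the count is modeled on the word replacement argument of Garc\'ia-Ramos and Pavlov for subshifts \cite{GP}. Since it uses only exponential growth rates, it needs no pressure gap. The same insertions exclude singular probabilities.

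We now state the results. Let $M=X/\Gamma$ be a connected, smooth, complete Riemannian manifold of nonpositive sectional curvature, with universal cover $X$ and geodesic flow $\phi$. Our \emph{standing hypotheses} are that $M$ contains a closed rank one geodesic and that $\Gamma$ is non-elementary, meaning that its limit set is infinite and it fixes no point of $\partial X$. Choose $o\in X$ on a lift of that geodesic, and let $\bar o$ be its image in $M$. Let $\Reg\subset T^1M$ be the open set of rank one vectors and $\Sing$ its complement. A measure is called regular or singular if it is concentrated on the corresponding set.

A \emph{potential} is a function $F:T^1M\to\R$ for which there are $\alpha\in(0,1]$ and a nondecreasing function $L\ge1$ such that
\begin{equation}\label{eq:holder}
 |F(v)|\le L(r),\qquad |F(v)-F(w)|\le L(r)\,d_{\rm Sas}(v,w)^\alpha
\end{equation}
for all $v,w$ based within distance $r$ of $\bar o$. Here $d_{\rm Sas}$ is the Sasaki distance. A function that is uniformly H\"older at distances at most one, bounded or not, satisfies \eqref{eq:holder} with $L$ linear.

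Put $F_-=\max\{-F,0\}$. For an invariant probability $\nu$ with $\int F_-\dd\nu<\infty$, set
\[
 P_\nu=h_\nu(\phi^1)+\int F\dd\nu .
\]
This integrability is understood whenever we write $P_\nu$. Let $P_{\Reg}(F)$ be the supremum of $P_\nu$ over regular $\nu$. A \emph{regular equilibrium state} is a regular probability attaining this supremum. Let $P^c_{\Reg}(F)$ be the supremum of the topological pressures of $F$ on compact invariant subsets of $\Reg$. A \emph{Gibbs probability} is a regular invariant probability given in Hopf coordinates by the usual weighted product of two conformal measures. The precise definition is in Section~\ref{sec:gibbs}.

\begin{theorem}\label{thm:main}
Under the standing hypotheses, let $F$ be a potential with $\log L(r)=O(r)$. Then $P^c_{\Reg}(F)=P_{\Reg}(F)$. There is at most one Gibbs probability $m_F$, and it is ergodic.

Suppose that $P_{\Reg}(F)<\infty$. A regular equilibrium state exists if and only if $m_F$ exists and $\int F_-\dd m_F<\infty$. It is then unique and equal to $m_F$.
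\end{theorem}

For $x,y\in X$, let $\Phi(x,y)$ be the integral of $F$ along the unit tangent vectors of the oriented segment $[x,y]$. We say that $F$ has \emph{bounded distortion along $\Sing$} if, for every $R$, the difference $\Phi(x,y)-\Phi(x',y')$ is bounded over all $[x,y]$ contained in singular geodesics and all $x',y'$ such that $d(x,\Gamma o)$, $d(y,\Gamma o)$, $d(x,x')$, $d(y,y')$ are at most $R$.

\begin{theorem}\label{thm:sing}
In Theorem~\ref{thm:main}, suppose that $P_{\Reg}(F)<\infty$ and that $F$ has bounded distortion along $\Sing$. Then $P_\nu<P_{\Reg}(F)$ for every singular invariant probability $\nu$. Hence Theorem~\ref{thm:main} describes the equilibrium states among all invariant probabilities.
\end{theorem}

The distortion hypothesis holds for $F=0$, where these two theorems give \cite[Theorem~1.1]{LL}; see Section~\ref{sec:zero}. It is vacuous when the curvature is negative, so in that case no pinching or derivative bound is needed. It cannot be deleted in general, as Section~\ref{sec:cylinder} shows.

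The next result decides when $m_F$ exists. Fix increasing compact sets $K_k\subset\Reg$, $k\ge1$, invariant under $v\mapsto-v$, whose interiors cover $\Reg$, with $K_k$ based within distance $k$ of $\bar o$. Write $|\gamma|=d(o,\gamma o)$. Let $\Gamma_k$ consist of those $\gamma\in\Gamma$ for which every initial or final subsegment of $[o,\gamma o]$, of any length $t$, spends time at least $t/k-k$ in $K_k$. Put
\begin{equation}\label{eq:deltak}
 \delta_k=\limsup_{n\to\infty}\frac1n\log\sum_{\gamma\in\Gamma_k,\ n\le|\gamma|<n+1}e^{\Phi(o,\gamma o)},
 \qquad \delta_F=\sup_k\delta_k .
\end{equation}

\begin{theorem}\label{thm:criterion}
Under the standing hypotheses, suppose that $\log L(r)=o(r)$. Then $P_{\Reg}(F)=\delta_F$. If this number is finite, the following are equivalent:
\begin{enumerate}
\item the Gibbs probability $m_F$ exists;
\item $\sum_{\gamma\in\Gamma_k}e^{\Phi(o,\gamma o)-\delta_F|\gamma|}=\infty$ for some $k$;
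\item $\delta_k=\delta_F$ for some $k$.
\end{enumerate}
Moreover, let $\nu_n$ be regular invariant probabilities with $P_{\nu_n}\to\delta_F<\infty$. If these conditions hold, every vague limit point of $(\nu_n)$ on $\Reg$ is $t\,m_F$ for some $t\in[0,1]$. If they fail, $\nu_n$ tends vaguely to zero on $\Reg$.
\end{theorem}

For $F=0$, conditions (b) and (c) characterize finiteness of the BMS measure. Finally, the growth hypothesis in Theorem~\ref{thm:main} cannot be weakened.

\begin{theorem}\label{thm:sharp}
Let $\Theta\ge1$ be nondecreasing with $r^{-1}\log\Theta(r)\to\infty$. There are a complete hyperbolic surface satisfying the standing hypotheses and a bounded potential, satisfying \eqref{eq:holder} with $\alpha=1$ and $L$ a constant multiple of $\Theta$, that has at least two equilibrium states.
\end{theorem}

Section~\ref{sec:prelim} contains the geometric and distortion estimates. Section~\ref{sec:pressure} proves the variational principle, and Section~\ref{sec:equilibrium} proves Theorems~\ref{thm:main}--\ref{thm:criterion}. Section~\ref{sec:examples} treats the zero potential and the examples on surfaces.

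\section{Setting and preliminaries}\label{sec:prelim}

Until Section~\ref{sec:examples}, we assume the standing hypotheses and $\log L(r)=O(r)$. After doubling $L$, we may take $\alpha<1$. Subsets of $T^1M$ are identified with their preimages in $T^1X$. We write $\pi v$ for the base point of $v$, $c_v$ for its geodesic, and $\ends(v)=(v^-,v^+)$ for the endpoints of $c_v$. The Busemann cocycle is $\beta_\xi(x,y)=\lim_{z\to\xi}(d(x,z)-d(y,z))$. Besides the Sasaki metric, we use on $T^1M$ the complete compatible metric
\[
 d_1(v,w)=\min_{\gamma\in\Gamma}\max_{0\le t\le1}d(c_v(t),\gamma c_w(t)).
\]
The number of points of $\Gamma o$ in a ball is bounded in terms of the radius alone. The letter $C$ denotes constants that may change from line to line.

\subsection{Geometry and rank one}

Let $v\in T^1X$ be regular, and let $\mathcal O$ be a neighborhood of $v$. Any two points of $\overline X=X\cup\partial X$ sufficiently close to $v^-$ and $v^+$ are joined by a geodesic with a tangent vector in $\mathcal O$. This follows from \cite[Lemma~III.3.1]{Ba}, because $c_v$ is the only line with its endpoints; see also \cite[Lemma~2.1]{LP}. Thus the set $\cR$ of endpoint pairs of regular lines is open. For $p\in\cR$, let $v(p)$ be the tangent vector of the corresponding line at the point nearest to $o$. It depends continuously on $p$.

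Let $v_0$ be the tangent vector at $o$ of the chosen rank one axis. The corresponding axial isometry has north--south dynamics \cite[Lemma~III.3.3]{Ba}, and $\Gamma$ has no fixed point in $\partial X$. Therefore
\begin{equation}\label{eq:NS}
 \text{the closure of every $\Gamma$-orbit in $\partial X$ contains }\Gamma v_0^+\cup\Gamma v_0^-.
\end{equation}
We write $\angle(v,x)$ for the angle at $\pi v$ between $v$ and the direction of $x$.

\begin{lemma}\label{lem:concat}
Let $K\subset\Reg$ be compact in $T^1M$, and let $0<\eps\le1$. There are $\theta>0$ and $D\ge5$ with the following property. Suppose that $x_0,\dots,x_{r+1}\in X$ satisfy $d(x_i,x_{i+1})\ge D$, and that $v_1,\dots,v_r\in K$ satisfy
\[
 \pi v_i=x_i,\qquad \angle(v_i,x_{i+1})\le\theta,\qquad\angle(-v_i,x_{i-1})\le\theta .
\]
Then $[x_0,x_{r+1}]$ has tangent vectors within Sasaki distance $\eps$ of $v_1,\dots,v_r$, in this order.
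\end{lemma}

\begin{proof}
By the first paragraph and compactness, we can choose $\theta,D$ so that the case $r=1$ holds with $2\theta$ in place of $\theta$, and so that $\arcsin(1/D)\le\theta$. We show by induction on $j-h$ that $[x_h,x_j]$ has a tangent vector within $\eps$ of $v_i$ whenever $h<i<j$. If $j>i+1$, then $[x_i,x_j]$ passes within $1$ of $x_{i+1}$ by induction. Hence in all cases $d(x_i,x_j)\ge D$ and $\angle(v_i,x_j)\le2\theta$. The same holds for $x_h$ and $-v_i$, so the case $r=1$ applies. The order follows from $d(x_0,x_{i+1})\ge d(x_0,x_i)+D-2$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $K\subset\Reg$ be compact in $T^1M$, and let $R>0$. There are $C,\kappa>0$ with the following property. Let $c:[0,T]\to X$ be a geodesic and $I$ a geodesic segment or ray such that $f(t)=d(c(t),I)\le R$ on $[0,T]$. If $N(s,t)$ is the time spent by $\dot c$ in $K$ during $[s,t]$, then
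\[
 f(t)\le Cf(0)e^{-\kappa N(0,t)}+Cf(T)e^{-\kappa N(t,T)} .
\]
\end{lemma}

\begin{proof}
We claim that there is $\ell=\ell(K,R)$ such that $f(t)\le\frac12\max f(t\pm\ell)$ whenever $\dot c(t)\in K$ and $\ell\le t\le T-\ell$. Otherwise, after time shifts and deck transformations, there are $c_n,I_n$ with $\dot c_n(0)\to v\in K$ such that $f_n\le R$ and $f_n<2f_n(0)$ on $[-n,n]$. Let $b_n$ be the line containing $I_n$, with $b_n(0)$ the point of $I_n$ nearest to $c_n(0)$. For large $n$, the points of $I_n$ nearest to $c_n(\pm n)$ lie on opposite sides of $b_n(0)$, at distance at least $n-2R$. Orient $b_n$ accordingly. Every limit of $b_n$ is parallel to the regular line $c_v$, so $\dot b_n(0)\to v$.

Put $\eps_n=d_{\rm Sas}(\dot c_n(0),\dot b_n(0))>0$. Along a subsequence, $\eps_n^{-1}\exp_{c_n(t)}^{-1}b_n(t)$ converges to a nonzero Jacobi field $J$ along $c_v$. Unit speed gives $J'\perp\dot c_v$, and the choice of $b_n(0)$ gives $J(0)\perp v$. Thus $J$ is normal and $f_n(t)/\eps_n\to|J(t)|$. It follows that $|J|\le2|J(0)|$ on $\R$. A bounded Jacobi field is parallel, which contradicts the regularity of $v$ and proves the claim.

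By convexity, $f$ is nonincreasing on some $[0,t_0]$ and nondecreasing on $[t_0,T]$. If $t\le t_0$, there are at least $N(0,t)/(2\ell)-1$ visit times in $[\ell,t-\ell]$ at mutual distance at least $\ell$. Each such time $s$ satisfies $f(s)\le f(s-\ell)/2$, so $f(t)\le2^{1-N(0,t)/(2\ell)}f(0)$. The case $t\ge t_0$ is symmetric.
\end{proof}

\subsection{Good segments}

A \emph{gauge} is a concave nondecreasing function $\omega:[0,\infty)\to[1,\infty)$ with $\omega(0)=1$ such that $\log L(k\omega(t))=o(t)$ for every $k$. The last condition holds whenever $\omega$ is sublinear, that is, $\omega(t)=o(t)$. If $\log L(r)=o(r)$, it also holds for $\omega(t)=1+t$.

Fix a gauge. A segment or ray $c$ is \emph{$k$-good from its origin} if, for every $t$ in its domain,
\[
 \operatorname{Leb}\{s\in[0,t]:\dot c(s)\in K_k\}\ge t/k-k,\qquad d(c(t),\Gamma o)\le k\omega(t).
\]
A ray is \emph{$k$-good} if it has this property, and a segment is \emph{$k$-good} if it has it from both ends. Similar uniformity conditions appear in \cite{BCFT,Wu}. Put
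\[
 \Gamma_k=\{\gamma:[o,\gamma o]\text{ is $k$-good}\},\qquad
 \Lambda_k=\{\xi\in\partial X:[o,\xi)\text{ is $k$-good}\},
\]
and define $\delta_k,\delta_F$ by \eqref{eq:deltak}. For $\omega(t)=1+t$, this agrees with the introduction. Let $Q_k\subset T^1M$ be the set of vectors whose forward and backward rays are $k$-good, and let $\widehat Q_k$ be the set of their lifts based in $\overline B(o,k)$. The sets $\Lambda_k$, $Q_k$, and $\widehat Q_k$ are compact.

\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item For all $k,R$ there is $k'$ such that moving the endpoints of a $k$-good segment, or the origin of a $k$-good ray, by at most $R$ gives a $k'$-good segment or ray.
\item A segment cut into $k$-good segments of length at least $2k^2$ is $2k$-good. So is a ray cut into one $k$-good segment and one $k$-good ray.
\item If $\xi\in\Lambda_k$ and $\eta\in\partial X\setminus\{\xi\}$, then $(\eta,\xi)\in\cR$.
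\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c$ be the old geodesic and $b$ the new one. Suppose that $\dot c(t)\in K_k$ and that $t$ is far from the ends, in terms of $k,R$. Lemma~\ref{lem:concat} with $r=1$ gives a time within $R+1$ of $t$ at which $\dot b$ is close to $\dot c(t)$. For the next unit of time, $\dot b$ lies in a compact subset of $\Reg$ depending only on $k$. Using $(2R+3)$-separated visit times gives the first condition. The second follows from convexity of distance and $\omega(t+2R)\le C\omega(t)$.

(b) Add the occupation times and use that $\omega$ is nondecreasing. A $k$-good piece of length $\ell\ge2k^2$ contributes at least $\ell/(2k)$.

(c) Let $c$ parametrize $[o,\xi)$. The angle $\angle(\dot c(t),\eta)$ is nondecreasing and has a limit $\vartheta>0$. Choose $t_n\to\infty$ and $\gamma_n\in\Gamma$ with $\gamma_n\dot c(t_n)\to v\in\Reg$ and $\gamma_n\eta\to\zeta$. Then $\angle(\phi^tv,\zeta)=\vartheta$ for all $t$. If $\vartheta<\pi$, the rays from $c_v$ to $\zeta$ sweep out a flat half-plane \cite[Proposition~II.9.3]{BH}, which is impossible. Hence $\gamma_n(\eta,\xi)\to(v^-,v^+)$, and $\cR$ is open and invariant.
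\end{proof}

Call a finite invariant measure $\nu$ \emph{tame} if $\sup_{t\in\R}d(\pi\phi^tv,\bar o)/\omega(|t|)<\infty$ for almost every $v$. By the ergodic theorem, a tame regular measure is concentrated on $\bigcup_kQ_k$.

\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}
\item Every finite invariant measure is tame for some sublinear gauge.
\item If $\omega(t)=1+t$, then $\nu(K_k\setminus Q_k)\le2/k$ for every invariant probability $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $d(\pi\phi^tv,\bar o)$ has bounded increments, so its quotient by $|t|$ converges almost everywhere as $t\to\pm\infty$. By recurrence, the limits vanish. Egorov's theorem gives sets $Y_j$ covering almost everything and concave nondecreasing sublinear functions $\omega_j(t)\le j+t$ with $d(\pi\phi^tv,\bar o)\le\omega_j(|t|)$ on $Y_j$. Take a multiple of $1+\sum_j2^{-j}\omega_j$.

(b) Let $B$ be the set of $v$ with $\int_0^t\mathbf1_{K_k}(\phi^sv)\dd s<t/k$ for some $t>0$. The maximal ergodic theorem gives $\int_B(1/k-\mathbf1_{K_k})\dd\nu\ge0$, so $\nu(B\cap K_k)\le1/k$. Apply this in both time directions.
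\end{proof}

\subsection{Distortion estimates}

For rays $c,c'$ from $x,x'$ to the same point $\xi$, put
\begin{equation}\label{eq:cocycle}
 C^+_\xi(x',x)=\lim_{t\to\infty}\Big(\Phi\big(x',c'(t+\beta_\xi(x',x))\big)-\Phi(x,c(t))\Big)
\end{equation}
when the limit exists. Let $C^-$ be the same expression for $\check F(v)=F(-v)$.

\begin{lemma}\label{lem:dist}
Fix $k$ and $R$, and let $\rho=\max\{d(x,x'),d(y,y')\}\le R$. The following bounds and limits are uniform once $k,R$ are fixed.
\begin{enumerate}
\item If $[x,y]$ is $k$-good, then $|\Phi(x,y)-\Phi(x',y')|\le C$. If also $\rho\le1/8$ and $d(x,y)\ge1$, the bound improves to $C\rho^\alpha$.
\item If $[x,\xi)$ is $k$-good, the limit \eqref{eq:cocycle} exists and is bounded.
\item Let $\xi,x,y,\eta$ lie in this order on a line, with $[x,\eta)$ and $[y,\xi)$ both $k$-good. Then, as $d(x,y)\to\infty$,
\[
 \Phi(x',y')-\Phi(x,y)-C^+_\eta(x',x)-C^-_\xi(y',y)\longrightarrow0 .
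\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for any segment with $1\le d(x,y)\le2$ and for $\rho\le1/8$,
\begin{equation}\label{eq:local}
 |\Phi(x,y)-\Phi(x',y')|\le C\,L\big(d(x,\Gamma o)+3\big)\rho^\alpha .
\end{equation}
Move the endpoints along $[x,x']$ and $[y,y']$ in unit time, and parametrize the connecting segments by $[0,1]$. Their lengths are at least $3/4$, and the variation fields satisfy $|J|\le\rho$ by convexity. The function $u=|J|^2/2$ satisfies $u''\ge|J'|^2$, so
\[
 \int_0^1t(1-t)|J'|^2\dd t\le u(0)+u(1)-2\int_0^1u\dd t\le\rho^2 .
\]
The Sasaki distance $\Delta(t)$ between corresponding unit tangents of $[x,y]$ and $[x',y']$ therefore satisfies $\int_0^1t(1-t)\Delta^2\dd t\le C\rho^2$. Since $\alpha<1$, H\"older's inequality gives $\int_0^1\Delta^\alpha\dd t\le C\rho^\alpha$. The two lengths differ by at most $2\rho$, and \eqref{eq:local} follows. No lower curvature bound has been used.

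Now let $c:[0,T]\to X$ parametrize a $k$-good segment $[x,y]$. Let $n(t)$ be the point of $[x',y']$ nearest to $c(t)$, and put $t_*=\min\{t,T-t\}$. Lemma~\ref{lem:contract} and goodness give, with a new $\kappa>0$,
\[
 d(c(t),n(t))\le C\rho e^{-\kappa t_*},\qquad d(c(t),\Gamma o)\le k\omega(t_*).
\]
Choose $t_0$ so that the first distance is at most $1/8$ for $t_*\ge t_0$. If $\rho\le1/8$, take $t_0=0$. We may assume that $T-2t_0\ge1$ and $T-2t_0>4\rho$, since the first bound in (a) is trivial for bounded $T$.

For $s,t\in[t_0,T-t_0]$ with $t-s\ge1$, the points $n(s),n(t)$ are distinct. By continuity, their order on $[x',y']$ is the same for all such pairs. Since $|d(x',n(t))-t|\le2\rho$, the point $n(s)$ comes first. Cut $[s,t]$ into intervals of length between $1$ and $2$, and sum \eqref{eq:local}. Because $\omega$ is a gauge, we get $\kappa'>0$ with
\begin{equation}\label{eq:tail}
 |\Phi(c(s),c(t))-\Phi(n(s),n(t))|\le C\rho^\alpha\big(e^{-\kappa's}+e^{-\kappa'(T-t)}\big).
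\end{equation}
Take $s=t_0$ and $t=T-t_0$. The omitted end pieces stay at bounded distance from $\Gamma o$ and have bounded length, at most $2\rho$ when $t_0=0$. This proves (a).

For rays, the same argument gives \eqref{eq:tail} with $T=\infty$. The point $c'(t+\beta_\xi(x',x))$ is within $d(c(t),n(t))$ of $n(t)$, and $|F|\le e^{o(t)}$ there. This proves (b).

For (c), fix a large $s$. By \eqref{eq:tail}, the interval $[s,T-s]$ and the tails of the two cocycles contribute $O(e^{-\kappa's})$. As $T\to\infty$, the angle at $x'$ between $y'$ and $\eta$ tends to zero uniformly, and $x'$ stays in a compact set modulo $\Gamma$. Thus the contribution of $[0,s]$ approaches the corresponding part of $C^+_\eta(x',x)$. The other end is symmetric. Now let $s\to\infty$.
\end{proof}

The functions $C^\pm$ are $\Gamma$-invariant and satisfy $C^\pm_\xi(x,z)=C^\pm_\xi(x,y)+C^\pm_\xi(y,z)$. By uniform convergence, they are continuous on $\Lambda_k\times X\times X$.

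\subsection{Currents and Gibbs measures}\label{sec:gibbs}

Let $\Lambda_*$ be the set of $\xi$ for which the ray $c=[o,\xi)$ spends a positive lower density of time in some $K_k$ and satisfies $d(c(t),\Gamma o)=o(t)$. This Borel set is the union of the $\Lambda_k$ over all $k$ and all sublinear gauges. Hence it is $\Gamma$-invariant, the cocycles $C^\pm$ are defined on it, and any two rays to a point of $\Lambda_*$ converge to each other after a time shift.

In the coordinates $(p,t)\mapsto\phi^tv(p)$, a finite regular invariant measure lifts to $\lambda\otimes\mathrm dt$. Here $\lambda$ is a $\Gamma$-invariant Radon measure on $\cR$, called its \emph{current}. By Lemma~\ref{lem:tame}(a), it is concentrated on $\Lambda_*^2$.

A \emph{conformal measure of dimension $0$} for $F$ is a nonzero $\sigma$-finite Borel measure $\sigma$ on $\Lambda_*$ such that
\begin{equation}\label{eq:conformal}
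 \sigma(gE)=\int_Ee^{C^+_\eta(g^{-1}o,o)}\dd\sigma(\eta)\qquad(g\in\Gamma,\ E\text{ Borel}).
\end{equation}
A \emph{Gibbs probability of dimension $0$} is a regular invariant probability whose current is, off the diagonal,
\[
 \lambda=e^G\,\sigma^-\otimes\sigma^+,\qquad G(\xi,\eta)=C^-_\xi(z,o)+C^+_\eta(z,o),
\]
where $\sigma^+$ and $\sigma^-$ are conformal of dimension $0$ for $F$ and $\check F$. The point $z$ lies on the line from $\xi$ to $\eta$, and $G$ does not depend on its choice. Dimension $s$ for $F$ means dimension $0$ for $F-s$. A \emph{Gibbs probability} is one of any real dimension. For $F=0$, these are the usual formulas for conformal densities and BMS measures.

\begin{lemma}\label{lem:reversal}
The current of a finite regular invariant measure is concentrated on $\{(\xi,\eta):\xi\notin\Gamma\eta\}$.
\end{lemma}

\begin{proof}
Let $v$ be recurrent, with $v^+\in\Lambda_*$ and $v^-\in\Gamma v^+$. There is $u\in\R$ with $d_1(\phi^t(-v),\phi^{t+u}v)\to0$ as $t\to\infty$. If there were two such numbers, recurrence would make $v$ periodic. Then $-v=\phi^uv$, which gives the absurd equality $-\phi^{u/2}v=\phi^{u/2}v$. So $u$ is a measurable function on an invariant set, and $u(\phi^sv)=u(v)-2s$. By Poincar\'e recurrence, that set is null.
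\end{proof}

In particular, the factors $\sigma^\pm$ of a Gibbs probability have no common atom $\xi$, since $(\xi,g\xi)$ would be an atom of $\lambda$ whenever $g\xi\ne\xi$. Thus $e^{-G}\lambda=\sigma^-\otimes\sigma^+$ on all of $\partial X\times\partial X$.

\section{Pressure and the critical exponent}\label{sec:pressure}

\subsection{The upper bound for invariant probabilities}

The following is a weighted form of the argument in \cite[Section~3.1]{LL}.

\begin{lemma}\label{lem:typical}
Let $\nu$ be an ergodic invariant probability, let $b<P_\nu$, and let $B\subset T^1X$ be compact. Suppose that the Borel sets $Y_T\subset B\cap\phi^{-T}\Gamma B$ project to sets of $\nu$-measure at least $3/4$ for all large $T$. Then, for arbitrarily large $T$, there are a finite set $\Sigma_T\subset Y_T$ and distinct elements $\gamma_v\in\Gamma$, $v\in\Sigma_T$, such that
\[
 \phi^Tv\in\gamma_vB,\qquad\sum_{v\in\Sigma_T}\exp\int_0^TF(\phi^tv)\dd t\ge e^{bT}.
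\]
\end{lemma}

\begin{proof}
Write $b=b_1+b_2$ with $b_1<h_\nu(\phi^1)$ and $b_2<\int F\dd\nu$. Discard from $Y_T$ the vectors whose integral is below $b_2T$. For large $T$, the remaining measure exceeds $1/2$.

Choose $\tau>0$ with $\phi^\tau$ ergodic \cite{PS}. Katok's inequality on a complete separable metric space \cite[Theorem~2.6]{Ri} states that
\[
 h_\nu(\phi^\tau)\le\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log N(n,\eps),
\]
where $N(n,\eps)$ is the least number of $(n,\eps)$ Bowen balls covering a set of measure greater than $1/2$. Take $T=n\tau$ and the metric $d_1$. By convexity, $B\cap\phi^{-T}\gamma B$ is covered by $C_\eps$ Bowen balls, independently of $T$ and $\gamma$: group its vectors by the approximate positions of $c_v(0)$ and $\gamma^{-1}c_v(T+1)$. Assign an element $\gamma_v$ to each remaining vector. For large $n$, at least $e^{b_1T}$ different elements occur, and we keep one vector for each.
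\end{proof}

\begin{proposition}\label{prop:upper}
Every tame regular invariant probability satisfies $P_\nu\le\delta_F$.
\end{proposition}

\begin{proof}
By ergodic decomposition, we may assume that $\nu$ is ergodic. Choose $k$ with $\nu(Q_k)>0.9$, and apply Lemma~\ref{lem:typical} with $B=\widehat Q_k$ and $Y_T=B\cap\phi^{-T}\Gamma B$. The resulting segments are $k$-good. By Lemmas~\ref{lem:good} and~\ref{lem:dist}, the $\gamma_v$ lie in a fixed $\Gamma_{k'}$ and satisfy $||\gamma_v|-T|\le2k$ and $\Phi(o,\gamma_vo)\ge\int_0^TF(\phi^tv)\dd t-C$. Hence $\delta_{k'}\ge b$ for every $b<P_\nu$.
\end{proof}

\subsection{Compact invariant sets with large pressure}

We use the semigroup construction of \cite{OP} and \cite[Section~3.2]{LL}, with weights and with control of the time spent in a compact subset of $\Reg$.

\begin{proposition}\label{prop:lower}
For each $k$ there is $k'$ such that, for every $b<\delta_k$, some invariant probability $\nu$ with compact support in $\Reg$ satisfies $P_\nu>b$ and $\nu(K_{k'})\ge1/k'$.
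\end{proposition}

\begin{proof}
Replacing $F$ by $F-b$, assume that $b=0$. Choose $\eps\le1$ so that the closed $\eps$-ball about $v_0$ lies in $\Reg$, and take $\theta,D$ from Lemma~\ref{lem:concat} for $K=\Gamma v_0$. Put
\[
 U^\pm=\{x\in\overline X:d(o,x)>D,\ \angle(\pm v_0,x)<\theta\}.
\]
By \eqref{eq:NS}, finitely many translates of a compact neighborhood of $v_0^\pm$ in $U^\pm$ cover a neighborhood of $\partial X$. So there is a finite set $\mathcal F\subset\Gamma$ such that each $\gamma$ with $|\gamma|$ large has a modification $\hat\gamma\in\mathcal F\gamma\mathcal F$ with $\hat\gamma^{\pm1}o\in U^\pm$.

Apply this to the elements of $\Gamma_k$ with $m\le|\gamma|<m+1$, and call the resulting set $\mathcal A$. Then $\mathcal A\subset\Gamma_{k_1}$, and its elements have displacement in $[m-C,m+C]$. Since $\delta_k>0$, Lemma~\ref{lem:dist}(a) shows that
\[
 W=\sum_{\gamma\in\mathcal A}e^{\Phi(o,\gamma o)}
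\]
is arbitrarily large for suitable large $m$. In this proof $C$ does not depend on $m$, and $k_1,k_2$ depend only on $k$.

For $(\gamma_i)\in\mathcal A^{\mathbb Z}$, put $g_0=1$ and $g_i=g_{i-1}\gamma_i$. Lemma~\ref{lem:concat} and passage to a limit give a line $c$ and increasing times $t_i$, with $t_0=0$, such that $\dot c(t_i)$ is within $\eps$ of $g_iv_0$. The tangent vectors of all such lines project to a compact invariant set $Z\subset\Reg$. Each piece $c[t_{i-1},t_i]$ is $k_2$-good, and the integral of $F$ along it is at least $\Phi(o,\gamma_io)-C$. For large $m$, every invariant probability on $Z$ therefore gives $K_{k_2}$ mass at least $1/(2k_2)$.

Extend each word $w\in\mathcal A^n$ periodically and choose such a line $c_w$. The times $t_n$ lie in $[n,C_mn]$. Hence, for some $T$, the words with $T-1\le t_n<T$ satisfy
\[
 \sum_w\exp\int_0^TF(\dot c_w(t))\dd t\ge\frac{(We^{-C})^n}{C_mn}.
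\]
Let $\eps_1\le1$ be less than a quarter of the injectivity radius on $\pi Z$. If the projections of $c_w$ and $c_{w'}$ stay $\eps_1$-close on $[0,T]$, then so do $c_w$ and $hc_{w'}$ for a single $h\in\Gamma$. Thus $hg_i'o$ is within $2$ of $c_w(t_i')$ for $0\le i\le n$. Given $w$, there are at most $C$ choices for $h$. Since $|t_i'-t_{i-1}'-m|\le C$, there are at most $C$ choices for $hg_i'$ once $hg_{i-1}'$ is known. So at most $C^{n+1}$ words $w'$ are close to $w$.

Selecting words greedily by decreasing weight gives a $(T,\eps_1)$-separated set carrying at least a fraction $C^{-n-1}$ of the sum. If $W$ is large, the pressure of $F$ on $Z$ is therefore positive. The variational principle on compact sets \cite{Wa} supplies $\nu$.
\end{proof}

\begin{theorem}\label{thm:VP}
For every gauge, $P^c_{\Reg}(F)=P_{\Reg}(F)=\delta_F$.
\end{theorem}

\begin{proof}
Compactly supported measures are tame for every gauge, so the two propositions give $\delta_F=P^c_{\Reg}(F)$ for every gauge. Each regular invariant probability is tame for some gauge, so $P_{\Reg}(F)\le P^c_{\Reg}(F)$. The reverse inequality is clear.
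\end{proof}

\section{Equilibrium states and the existence criterion}\label{sec:equilibrium}

\subsection{Shadows and uniqueness of Gibbs probabilities}

We adapt Sullivan's shadow argument \cite{Su} to good segments. Let $O_R(\gamma)$ be the set of $\xi$ such that $[o,\xi)$ meets $\overline B(\gamma o,R)$. For fixed $R$, the shadows with $n\le|\gamma|<n+1$ have multiplicity bounded independently of $n$, and their angular diameters at $o$ tend to zero.

Let $\Lambda_k'$ be the set of $\xi\in\Lambda_k$ that, for every $T$, lie in at least $T/k-k$ of the sets
\[
 O_k(\gamma)\cap\gamma\Lambda_k\qquad(\gamma\in\Gamma_k,\ |\gamma|\le T).
\]
For a tame regular measure, almost every vector lies in some $Q_j$ and returns to it with positive frequency. By Lemma~\ref{lem:good}(a), its endpoints then lie in $\bigcup_k\Lambda_k'$. Call a conformal measure \emph{admissible} if it is concentrated on $\bigcup_k\Lambda_k'$ and finite on each $\Lambda_k$.

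\begin{lemma}\label{lem:shadow}
Let $\sigma$ be admissible of dimension $0$. For each $k$ there are $R\ge k$, $j$, and $C$ such that, for all $\gamma\in\Gamma_k$,
\[
 C^{-1}\sigma\big(O_k(\gamma)\cap\gamma\Lambda_k\big)\le e^{\Phi(o,\gamma o)}\le C\sigma\big(O_R(\gamma)\cap\Lambda_j\big).
\]
\end{lemma}

\begin{proof}
Suppose that $\xi\in O_R(\gamma)\cap\gamma\Lambda_l$, and choose $z\in[o,\xi)$ within $R$ of $\gamma o$. By Lemma~\ref{lem:good}, $\xi\in\Lambda_j$ for some $j=j(k,l,R)$. By Lemma~\ref{lem:dist},
\[
 C^+_\xi(o,\gamma o)=\Phi(o,z)+C^+_\xi(z,\gamma o)=\Phi(o,\gamma o)+O(1).
\]
Thus \eqref{eq:conformal} shows that $\sigma(\gamma E)$ is comparable to $e^{\Phi(o,\gamma o)}\sigma(E)$ whenever $E\subset\Lambda_l$ and $\gamma E\subset O_R(\gamma)$. This gives the first inequality.

Since $\Gamma$ has no fixed point, $\sigma$ is not concentrated at one point. Choose disjoint compact sets $B_1,B_2\subset\Lambda_l$ of positive measure, with disjoint open neighborhoods $V_1,V_2$ in $\overline X$. By Lemma~\ref{lem:good}(c) and compactness, there is $R$ such that every ray from $X\setminus V_i$ to $B_i$ meets $\overline B(o,R)$. Choose $i$ with $\gamma^{-1}o\notin V_i$. Then $\gamma B_i\subset O_R(\gamma)$, which gives the second inequality.
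\end{proof}

\begin{proposition}\label{prop:unique}
If an admissible conformal measure exists, then it has dimension $\delta_F$, it is unique up to a scalar, and it is ergodic under $\Gamma$. Moreover, $\sum_{\gamma\in\Gamma_k}e^{\Phi(o,\gamma o)-\delta_F|\gamma|}=\infty$ for some $k$.
\end{proposition}

\begin{proof}
Subtract a constant from $F$ so that the measure $\sigma$ has dimension $0$. The second shadow inequality and bounded multiplicity give $\delta_k\le0$ for all $k$. For compact $Z\subset\Lambda_k'$, the first gives
\begin{equation}\label{eq:cesaro}
 (T/k-k)\,\sigma(Z)\le C\sum_{\substack{\gamma\in\Gamma_k,\ |\gamma|\le T\\ O_k(\gamma)\cap Z\ne\emptyset}}e^{\Phi(o,\gamma o)} .
\end{equation}
Choosing $\sigma(Z)>0$ proves divergence, and hence $\delta_F=0$.

Any other admissible measure $\sigma'$ therefore has dimension $0$ too. By Lemma~\ref{lem:shadow}, the right side of \eqref{eq:cesaro} is at most $C\sum_{n\le T}\sigma'(\Lambda_j\cap Z_n)$, where the $Z_n$ are neighborhoods decreasing to $Z$. Dividing by $T$ and letting $T\to\infty$ gives $\sigma(Z)\le C\sigma'(Z)$. Thus any two admissible measures are equivalent. The restriction of $\sigma$ to an invariant set of positive measure is admissible, so $\sigma$ is ergodic. Finally, $\mathrm d\sigma'/\mathrm d\sigma$ is invariant and hence constant.
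\end{proof}

For $g\in\Gamma$, put $S_g(\xi,\eta)=(\xi,g\eta)$. Call a Borel set \emph{small} if it lies in some $\Lambda_k$ and its closure misses a point of $\Gamma v_0^+$. Each $\Lambda_k$ is a union of two small sets.

\begin{lemma}\label{lem:slices}
Let $\lambda$ be the current of a tame regular measure, and suppose that $\mu=e^{-G}\lambda$ satisfies
\begin{equation}\label{eq:rule}
 \mu(S_gE)=\int_Ee^{C^+_\eta(g^{-1}o,o)}\dd\mu(\xi,\eta)\qquad(g\in\Gamma,\ E\text{ Borel}).
\end{equation}
For every small set $A$, the measure $\sigma_A=\mu(A\times\cdot\,)$ is zero or admissible of dimension $0$.
\end{lemma}

\begin{proof}
Only finiteness on $\Lambda_k$ needs proof. Choose a compact neighborhood $U$ of a point of $\Gamma v_0^+$ disjoint from $\overline A$. For each $j$, the set $\overline A\times(U\cap\Lambda_j)$ is compact in $\cR$, and $G$ is bounded on it. Hence $\sigma_A(U\cap\Lambda_j)<\infty$. By \eqref{eq:NS} and Lemma~\ref{lem:good}(a), finitely many translates of some $U\cap\Lambda_j$ cover $\Lambda_k$. They have finite measure by \eqref{eq:rule}.
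\end{proof}

\begin{proposition}\label{prop:gibbs}
There is at most one Gibbs probability $m$. It is ergodic and has dimension $\delta_F$. If $\int F_-\dd m<\infty$, then $P_m=\delta_F$.
\end{proposition}

\begin{proof}
Given two Gibbs probabilities, choose a gauge for which their sum is tame. Their factors are admissible by Lemma~\ref{lem:slices}. Proposition~\ref{prop:unique}, applied to $F$ and $\check F$, gives uniqueness and the dimension. The forward time average of a compactly supported continuous function is a $\Gamma$-invariant function of $v^+\in\Lambda_*$. It is almost everywhere constant by ergodicity of $\sigma^+$, so $m$ is ergodic.

Normalize $\delta_F=0$ and assume that $\int F_-\dd m<\infty$. Theorem~\ref{thm:VP} gives $P_m\le0$, so $F\in L^1(m)$. Choose an ergodic time map $f=\phi^\tau$ with $\tau>0$, an integer $k$ with $m(Q_k)>0$, and a Borel lift $v\mapsto\hat v$ from $Q_k$ to $\widehat Q_k$. For $v\in Q_k$, let $N\ge1$ be its first return time under $f$, and define $\gamma$ by $\phi^{N\tau}\hat v=\gamma\,\widehat{f^Nv}$. Let $\mathcal P$ be the partition that records $(N,\gamma)$ on $Q_k$ and has the complement of $Q_k$ as one further atom.

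The labels satisfy $\gamma\in\Gamma_l$ for a fixed $l$, and
\[
 \big||\gamma|-N\tau\big|\le2k,\qquad\Big|\Phi(o,\gamma o)-\int_0^{N\tau}F(\phi^tv)\dd t\Big|\le C .
\]
Since $\delta_l\le0$, the weights $q(N,\gamma)=e^{-N+\Phi(o,\gamma o)}$ are summable over the labels. By Kac's formula, $\log q$ is integrable on $Q_k$. Gibbs' inequality now gives $H_m(\mathcal P)<\infty$.

Let $v\in Q_k\cap f^{-n}Q_k$, and let $\mathcal P^n(v)$ be its atom in $\bigvee_{i<n}f^{-i}\mathcal P$. There is a single $\gamma$ such that $\phi^{n\tau}\hat w\in\gamma\widehat Q_k$ for all $w\in\mathcal P^n(v)$. After increasing $l$, we have $\gamma\in\Gamma_l$, $\hat w^-\in\Lambda_l$, and $\hat w^+\in O_l(\gamma)\cap\gamma\Lambda_l$. The function $G$ is bounded on $\ends(\widehat Q_k)$, and each line spends time at most $2k$ in $\widehat Q_k$. Lemma~\ref{lem:shadow} therefore gives
\[
 m(\mathcal P^n(v))\le Ce^{\Phi(o,\gamma o)}\le C\exp\int_0^{n\tau}F(\phi^tv)\dd t .
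\]
The Shannon--McMillan--Breiman and Birkhoff theorems yield $h_m(\phi^1)\ge-\int F\dd m$.
\end{proof}

\subsection{Inserting a deck transformation}\label{sec:insert}

Let $E\subset\cR$ be compact, and let $c$ be a line with endpoint pair $q$. An \emph{$E$-mark} of $c$ is an element $h\in\Gamma$ with $h^{-1}q\in E$. Its \emph{position} is the time $t$ with $\dot c(t)=hv(h^{-1}q)$. The number of marks with position in a unit interval is bounded in terms of $E$, and a singular line has no marks. For a regular invariant probability with current $\lambda$, the mean number of marks in $[0,1)$ is $\lambda(E)$, by unfolding the sum over $\Gamma$. If the probability is ergodic, almost every line has $(\lambda(E)+o(1))T$ marks in $[0,T]$.

Fix $g\in\Gamma$ and write $S=S_g$. Fix also a compact set $A\subset T^1X$ with $S\ends(A)\subset\cR$, and a compact neighborhood $V\subset\cR$ of $S\ends(A)$. Choose $\eps_0\le1$ so that the closed $\eps_0$-neighborhood $W$ of $v(S\ends(A))$ satisfies $\ends(W)\subset\operatorname{int}V$.

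A \emph{marked segment with spacing $D$} consists of a line $c$, times $t_0<\dots<t_{r+1}$ with $r\ge1$ and gaps at least $D$, and elements $h_0=1,h_1,\dots,h_{r+1}$ of $\Gamma$ with $\dot c(t_i)\in h_iA$. Its \emph{output} is obtained by inserting $g$ between the successive increments:
\[
 \gamma'=h_1\,g\,(h_1^{-1}h_2)\,g\cdots g\,(h_r^{-1}h_{r+1}).
\]
To describe $[o,\gamma'o]$, put
\[
 \tau_0=1,\qquad\tau_i=\tau_{i-1}h_igh_i^{-1},\qquad h_i'=\tau_{i-1}h_i ,
\]
so that $\gamma'=h_{r+1}'$. With $q=(c^-,c^+)$ the endpoint pair of $c$, set
\[
 v_i=h_i'\,v(Sh_i^{-1}q),\quad x_i=\pi v_i\quad(1\le i\le r),\qquad x_0=o,\quad x_{r+1}=\gamma'o .
\]
Since $\tau_{i-1}h_i=h_i'$ and $\tau_ih_i=h_i'g$, there is $R=R(g,A)$ such that
\begin{equation}\label{eq:pieces}
 \begin{gathered}
 v_i^-=\tau_{i-1}c^-,\qquad v_i^+=\tau_ic^+\qquad(1\le i\le r),\\
 d(x_i,\tau_ic(t_i))\le R,\qquad d(x_{i+1},\tau_ic(t_{i+1}))\le R\qquad(0\le i\le r).
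 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:insert}
There is $C_0=C_0(g,A,V)$ such that the following holds for each $\eps\in(0,\eps_0]$ and all sufficiently large $D$.
\begin{enumerate}
\item There are successive points $o=z_0,z_1,\dots,z_{r+1}=\gamma'o$ on $[o,\gamma'o]$ such that the tangent vector at $z_i$ is within $\eps$ of $v_i$ for $1\le i\le r$. The ratios $d(z_i,z_{i+1})/(t_{i+1}-t_i)$ lie in $[1/2,2]$.
\item Consider a family of marked segments with the same $r$ and distinct tuples $(h_1,\dots,h_{r+1})$, each having at most $N$ $V$-marks in $[t_0,t_{r+1}]$. At most $(N+C_0r)^r/r!$ of them have any given output.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:pieces}, the forward ray of $v_i$ passes within $2R$ of $x_{i+1}$, and its backward ray passes within $2R$ of $x_{i-1}$. For large $D$, Lemma~\ref{lem:concat} applies and gives (a).

Let $\mathcal C(\gamma')$ be the set of $h\in\Gamma$ such that $[o,\gamma'o]$ has a tangent vector in $hW$. This set depends only on $\gamma'$, and by (a) it contains $h_1',\dots,h_r'$. For large $D$, the numbers $|h_i'|$ increase strictly. Hence the set $\{h_1',\dots,h_r'\}$ and the output determine the tuple $(h_i')$, and thus the tuple $(h_i)$. It remains to show that $\#\mathcal C(\gamma')\le N+C_0r$.

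Fix one marked segment with output $\gamma'$. For each $h\in\mathcal C(\gamma')$, choose a tangent vector $w\in hW$ of $[o,\gamma'o]$. Let $D_1$ be a large constant depending on $g,A,V$. There are at most $C_0r$ elements $h$ for which $\pi w$ is within $D_1$ of some $z_i$.

For any other $h$, the point $\pi w$ lies in some $[z_i,z_{i+1}]$, at distance more than $D_1$ from its ends. These ends are within $R+1$ of $\tau_ic(t_i)$ and $\tau_ic(t_{i+1})$. The angles $\angle(\pm w,\tau_ic^\pm)$ are therefore $O((R+1)/D_1)$. As $\ends(W)$ is compact in $\operatorname{int}V$, we get $h^{-1}\tau_iq\in V$ if $D_1$ is large. So $\tau_i^{-1}h$ is a $V$-mark of $c$. The point of $c$ at its position is at bounded distance from $\tau_i^{-1}\pi w$, so this position lies in $(t_i,t_{i+1})$ if $D_1$ is large. The mark thus determines $i$, and hence $h$. This leaves at most $N$ possibilities.
\end{proof}

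\subsection{Rigidity for regular probabilities}

In this subsection and the next, assume that $\delta_F<\infty$ and normalize $\delta_F=0$. Then, for each fixed $l$ and $C$,
\begin{equation}\label{eq:subexp}
 \sum_{\gamma\in\Gamma_l,\ |\gamma|\le CT}e^{\Phi(o,\gamma o)}\le e^{o(T)} .
\end{equation}
Let $p=(\xi,\eta)\in\Lambda_k^2$ with $p,Sp\in\cR$, and put $z=\pi v(p)$ and $z'=\pi v(Sp)$. The change in weight caused by one insertion will be
\begin{equation}\label{eq:chi}
 \chi(p)=C^-_\xi(z',z)+C^+_{g\eta}(z',gz)=G(Sp)-G(p)+C^+_\eta(g^{-1}o,o).
\end{equation}
The second equality follows from the cocycle identity. For each $k$, the function $\chi$ is continuous on this set of pairs.

\begin{proposition}\label{prop:inequality}
Let $E\subset\Lambda_k^2$ be compact with $E\cup SE\subset\cR$. Let $V\subset\cR$ be a compact neighborhood of $SE$, and let $b<\min_E\chi$. There is $C$ such that every regular invariant probability $\nu$ with $\int F_-\dd\nu<\infty$ and current $\lambda$ satisfies
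\[
 e^b\lambda(E)\le\lambda(V)+C\sqrt{-P_\nu}.
\]
\end{proposition}

\begin{proof}
Use Section~\ref{sec:insert} with $A=v(E)$. By Lemma~\ref{lem:good}(a), there is $k_1$ such that, for every marked segment, $\dot c(t_i)\in Q_{k_1}$ and the segments $[x_i,x_{i+1}]$ and $[z_i,z_{i+1}]$ are $k_1$-good. For large $D$, Lemma~\ref{lem:good}(b) gives $\gamma'\in\Gamma_{2k_1}$.

Put $a=\min_E\chi-b$. Choose first $\eps$ small and then $D$ large. Parts (a) and (c) of Lemma~\ref{lem:dist} give, for $0\le i\le r$,
\begin{align*}
 \Phi(z_i,z_{i+1})\ge{}&\Phi(c(t_i),c(t_{i+1}))-a\\
 &+C^+_{\tau_ic^+}(x_i,\tau_ic(t_i))+C^-_{\tau_ic^-}(x_{i+1},\tau_ic(t_{i+1})).
\end{align*}
For $1\le i\le r$, translation by $h_i'^{-1}$ shows that the two cocycle terms involving $x_i$ add up to $\chi(h_i^{-1}q)$. The terms involving $x_0$ and $x_{r+1}$ are bounded. Hence
\begin{equation}\label{eq:weight}
 \Phi(o,\gamma'o)\ge\Phi(c(t_0),c(t_{r+1}))+rb-C .
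\end{equation}
Let $C_1$ bound the number of $E$-marks in an interval of length $2D$. None of these choices depends on $\nu$.

By ergodic decomposition and concavity of the square root, we may assume that $\nu$ is ergodic. We may also assume that $\lambda(E)>0$. For large $T_1$, the set $B=\bigcup_{0\le t\le T_1}\phi^{-t}A$ projects to a set of measure greater than $0.9$. Let $Y_T$ consist of the $v\in B\cap\phi^{-T}\Gamma B$ whose lines have at least $(\lambda(E)-o(1))T$ $E$-marks in $[T_1+D,T-D]$ and at most $(\lambda(V)+o(1))T$ $V$-marks in $[0,T+T_1]$. If the $o(1)$ tends to zero slowly enough, Lemma~\ref{lem:typical} applies. For any $b'<P_\nu$, it gives sets $\Sigma_T$ of total weight at least $e^{b'T}$.

For $v\in\Sigma_T$, the identity is an $E$-mark of $c_v$ at some $t_0\in[0,T_1]$, and $\gamma_v$ is an $E$-mark at some time in $[T,T+T_1]$. Fix $0<u<\lambda(E)/C_1$ and put $r=\lfloor uT\rfloor$. Choosing marks one at a time, we find at least
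\[
 \frac{\big((\lambda(E)-o(1))T-C_1r\big)^r}{r!}
\]
sets of $r$ $E$-marks with $D$-separated positions in $[T_1+D,T-D]$. Each gives a marked segment with $h_{r+1}=\gamma_v$. All the resulting tuples, as $v$ varies, are distinct. Their outputs lie in $\Gamma_{2k_1}$ and have displacement at most $2(T+T_1)$. Lemma~\ref{lem:insert}(b), \eqref{eq:weight}, and \eqref{eq:subexp} give
\[
 e^{o(T)}\ge e^{b'T}\left(\frac{e^b\,(\lambda(E)-C_1u-o(1))}{\lambda(V)+C_0u+o(1)}\right)^{r}.
\]
Let $T\to\infty$ and then $b'\to P_\nu$. We obtain
\[
 e^b(\lambda(E)-C_1u)\le(\lambda(V)+C_0u)\,e^{-P_\nu/u},
\]
and this is trivially true for larger $u$ as well. The numbers $\lambda(E)$ and $\lambda(V)$ are bounded independently of $\nu$, which settles the case $-P_\nu>1$. If $0<-P_\nu\le1$, take $u=\sqrt{-P_\nu}$. If $P_\nu=0$, let $u\to0$.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $\nu_n$ be regular invariant probabilities with $P_{\nu_n}\to0$. Suppose that
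\begin{equation}\label{eq:uniform}
 \lim_{j\to\infty}\sup_n\nu_n(K\setminus Q_j)=0\qquad\text{for every compact }K\subset\Reg .
\end{equation}
If $\nu_n$ converges vaguely on $\Reg$ to a nonzero measure $\nu$, then the normalization of $\nu$ is a Gibbs probability.
\end{theorem}

\begin{proof}
The measure $\nu$ is finite and invariant. It is tame by \eqref{eq:uniform}, since the $Q_j$ are closed. The currents $\lambda_n$ converge vaguely on $\cR$ to its current $\lambda$.

Take $g,E,V,b$ as in Proposition~\ref{prop:inequality}, and let $a>0$. Choose a compact neighborhood $E_0$ of $E$ in $\cR\cap S^{-1}(\operatorname{int}V)$. The compact set $\{\phi^tv(p):p\in E_0,\ 0\le t\le1\}$ projects to $T^1M$ with bounded multiplicity. By \eqref{eq:uniform} and Lemma~\ref{lem:good}(a), there is therefore $j\ge k$ with $\lambda_n(E_0\setminus\Lambda_j^2)\le a$ for all $n$. Choose a smaller compact neighborhood $E_1$ of $E$ such that $\chi>b$ on $E_1\cap\Lambda_j^2$. Proposition~\ref{prop:inequality}, applied to this intersection, gives
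\[
 e^b(\lambda_n(E_1)-a)\le\lambda_n(V)+C\sqrt{-P_{\nu_n}} .
\]
In the limit, $e^b(\lambda(E)-a)\le\lambda(V)$. Since $a,b,V$ are arbitrary, $\lambda(SE)\ge e^{\min_E\chi}\lambda(E)$.

Let $\Omega$ be the set of pairs $(\xi,\eta)\in\bigcup_k\Lambda_k^2$ with $\xi\notin\Gamma\eta$. It lies in $\cR$, is invariant under every $S_g$, and has full $\lambda$-measure by Lemma~\ref{lem:reversal}. Cut a Borel set $E\subset\Omega$ into pieces on which $\chi$ is nearly constant, and approximate these from inside by compact subsets of the sets $\Lambda_k^2$. This gives $\lambda(SE)\ge\int_Ee^\chi\dd\lambda$. By \eqref{eq:chi}, the measure $\mu=e^{-G}\lambda$ satisfies \eqref{eq:rule} with $\ge$ in place of equality. The same inequality for $g^{-1}$ and the cocycle identity give equality.

By Lemma~\ref{lem:slices} and Proposition~\ref{prop:unique}, the measures $\mu(A\times\cdot\,)$, for $A$ small, are all multiples of one admissible measure $\sigma^+$. Choose a small set $B_0$ with $\sigma^+(B_0)>0$. Countably many small sets cover $\bigcup_k\Lambda_k$, so
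\[
 \mu=\sigma^-\otimes\sigma^+,\qquad\sigma^-=\frac{\mu(\,\cdot\times B_0)}{\sigma^+(B_0)} .
\]
Apply the same reasoning to $\check F$ and the images of the $\nu_n$ under $v\mapsto-v$. It shows that $\sigma^-$ is conformal of dimension $0$ for $\check F$.
\end{proof}

\subsection{Singular measures}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
By ergodic decomposition, it suffices to show that $P_\nu<0$ for singular ergodic $\nu$. Choose a gauge for which $\nu$ is tame, and let $w\in T^1X$ project into the support of $\nu$. There is $\zeta\in\Gamma v_0^+$ different from $w^-$, and $(w^-,\zeta)\in\cR$ by Lemma~\ref{lem:good}(c). By \eqref{eq:NS}, some $g$ satisfies $(w^-,gw^+)\in\cR$. Take a compact neighborhood $A$ of $w$ with $S\ends(A)\subset\cR$, and fix $V$, $\eps$, and a large $D$ as in Lemma~\ref{lem:insert}. For a marked segment on a singular line, the distortion hypothesis and \eqref{eq:pieces} give
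\begin{equation}\label{eq:singweight}
 \Phi(o,\gamma'o)\ge\Phi(c(t_0),c(t_{r+1}))-C_2r .
\end{equation}
Fix an integer $N\ge C_0e^{C_2+2}$.

Consider the singular vectors $v$ such that, for every $t\ge0$, both $\phi^{[0,t]}v$ and $\phi^{[-t,0]}v$ spend time at least $t/j-j$ in $\Gamma A$ and stay within $j\omega(t)$ of $\bar o$. For large $j$, they form a compact set of measure greater than $0.9$. Let $B$ be the set of their lifts based in $\overline B(o,j)$. Apply Lemma~\ref{lem:typical} with $Y_T=B\cap\phi^{-T}\Gamma B$ and any $b<P_\nu$.

For $v\in\Sigma_T$, choose a maximal $D$-separated set of visit times $s_0<\dots<s_m$ to $\Gamma A$ in $[0,T]$, and elements $f_i$ with $\phi^{s_i}v\in f_iA$. The $f_i$ are distinct because $D$ is large. With $a=1/(2Dj)$, each interval $[0,t]$ or $[T-t,T]$, $t\le T$, contains at least $at-C$ of these times. In particular, $f_0$ and $\gamma_v^{-1}f_m$ range over a finite set independent of $T$. At the cost of a factor $O(T)$ in the total weight, we may assume that $f_0$, $\gamma_v^{-1}f_m$, and $m$ do not depend on $v$. After translating by $f_0^{-1}$, we have $f_0=1$, and the elements $f_m$ are distinct as $v$ varies.

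Put $r=\lfloor(m-1)/N\rfloor$. Keep $s_0$ and $s_m$, and choose one time in each block $s_{(i-1)N+1},\dots,s_{iN}$ for $1\le i\le r$. This gives $N^r$ marked segments for each $v$. There are no $V$-marks, so each output occurs at most $(C_0r)^r/r!\le(eC_0)^r$ times.

The outputs have displacement at most $2T$ and lie in a set $\Gamma_l$ independent of $T$. Indeed, by Lemma~\ref{lem:insert}(a), an initial or final subsegment of $[o,\gamma'o]$ of length $t$ contains at least $at/(2N)-C$ of the points $z_i$. Each contributes a unit of time in a fixed compact subset of $\Reg$. The same subsegment stays within $j\omega(2t+C)+R+1$ of $\Gamma o$.

Now \eqref{eq:subexp} and \eqref{eq:singweight} give
\[
 e^{o(T)}\ge e^{bT}\Big(\frac{Ne^{-C_2}}{eC_0}\Big)^r\ge e^{bT+r}.
\]
Since $r\ge aT/N-C$, we conclude that $P_\nu\le-a/N<0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:criterion}}

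\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:VP} and Proposition~\ref{prop:gibbs}, it remains to show that a regular equilibrium state $\nu$ is a Gibbs probability. Choose a gauge for which $\nu$ is tame. The constant sequence $\nu_n=\nu$ then satisfies \eqref{eq:uniform}, and Theorem~\ref{thm:rigidity} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Use the gauge $\omega(t)=1+t$. Theorem~\ref{thm:VP} gives $P_{\Reg}(F)=\delta_F$. Every finite invariant measure is now tame, and \eqref{eq:uniform} holds for every sequence by Lemma~\ref{lem:tame}(b). Theorem~\ref{thm:rigidity} therefore proves the assertions about vague limits.

Lemma~\ref{lem:slices} and Proposition~\ref{prop:unique} show that (a) implies (b), and (b) clearly implies (c). If (c) holds, Proposition~\ref{prop:lower} gives regular $\nu_n$ with $P_{\nu_n}\to\delta_F$ and $\nu_n(K_{k'})\ge1/k'$. Any vague limit point is nonzero, so (a) holds.
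\end{proof}

\section{The zero potential and examples on surfaces}\label{sec:examples}

\subsection{Measures of maximal entropy}\label{sec:zero}

Let $F=0$, and suppose that the critical exponent $\delta_\Gamma$ is finite. Let $\sigma_o$ be a Patterson--Sullivan measure of dimension $\delta_\Gamma$, and let $m$ be its BMS measure. A constant potential has bounded distortion on all segments. The pressure estimate in Proposition~\ref{prop:lower} therefore works with $\Gamma$ in place of $\Gamma_k$, which gives $P_{\Reg}(0)=\delta_\Gamma$. Theorem~\ref{thm:sing} also applies. To recover \cite[Theorem~1.1]{LL}, it remains to check that the Gibbs probability $m_0$ exists exactly when $m$ is finite, and that it is then the normalization of $m$.

We use two consequences of the dichotomy of \cite{LP}, recorded in \cite[Section~2.3]{LL}. A finite BMS measure is regular. Also, if an invariant probability is absolutely continuous with respect to $m$, then $m$ is finite and that probability is its normalization.

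If $m$ is finite, its current is concentrated on $\Lambda_*^2$, so its normalization is a Gibbs probability. Conversely, suppose that $m_0$ exists, with factors $\sigma^\pm$. The proof of Lemma~\ref{lem:shadow}, with $B_1,B_2$ sufficiently small compact neighborhoods of $v_0^\pm$, gives $e^{-\delta_\Gamma|\gamma|}\le C\sigma_o(O_R(\gamma))$ for all $\gamma$. Substituting this in \eqref{eq:cesaro}, for the potential $-\delta_\Gamma$, gives $\sigma^\pm\ll\sigma_o$ as before. Hence $m_0\ll m$, as required.

\subsection{A flat cylinder}\label{sec:cylinder}

Some hypothesis on $F$ is needed in Theorem~\ref{thm:sing}, because of the obstruction from flat cylinders observed in \cite{CS}. Take a closed nonpositively curved surface of genus two containing a flat cylinder $S^1\times[0,3]$. Let $0\le f\le1$ be smooth, supported in $S^1\times[1,2]$, and equal to $1$ on a smaller cylinder. A regular geodesic entering the cylinder crosses it at constant transverse speed. Thus $\int f\circ\pi\dd\nu\le1/3$ for every regular invariant probability $\nu$.

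For $F=t\,f\circ\pi$ with $t>3\delta_\Gamma/2$, we get $P_{\Reg}(F)\le\delta_\Gamma+t/3<t$. Singular measures on a closed surface have zero entropy, by Ruelle's inequality. So the pressure is $t$, and each closed geodesic in $\{f=1\}$ carries an equilibrium state.

\subsection{Superexponential growth}

The example realizes a freezing potential, in the spirit of \cite{Ho,BL}, by placing its long-range dependence far out on the surface.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The surface.} Fix $o\in\mathbb H^2$ and pairwise disjoint closed half-planes $H'_{\pm s}$, $s\ge1$, with $d(o,H'_{\pm s})=\rho_s>0$. For positive integers $q_2,q_3,\dots$, define words in the letters $1,2,\dots$ by
\[
 u_1=1,\qquad u_s=s\,u_{s-1}^{\,q_s},
\]
and let $N_s$ be the length of $u_s$. Put $q_1=0$, $r_1=2\rho_1+20$, and $r_s=2^{-s}N_s$ for $s\ge2$. Since $\Theta$ is superexponential, we can choose the $q_s$ successively so large that
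\begin{equation}\label{eq:choice}
 N_s\ge4^s,\qquad r_s\ge2\rho_s+20,\qquad\log\Theta(r_s/4)\ge sN_s\qquad(s\ge2).
\end{equation}
Let $H_{\pm s}\subset H'_{\pm s}$ be the half-plane at distance $r_s$ from $o$ with the same perpendicular from $o$. Remove the interiors of the $H_{\pm s}$, and glue $\partial H_{-s}$ to $\partial H_s$ isometrically and orientably, matching the feet of the perpendiculars. The result is a complete hyperbolic surface $M$ whose fundamental group is an infinitely generated Schottky group. We call the glued lines walls. The $s$th wall has a collar of half-width $r_s/2\ge10$. These collars are disjoint and avoid $\bar o$.

Call a geodesic \emph{coded} if it crosses walls infinitely often in both directions. Every recurrent geodesic is coded. Recording each crossing of the $s$th wall as $s$ or $-s$, according to its direction, identifies the crossing vectors of coded geodesics with the sequences $x\in(\mathbb Z\setminus\{0\})^{\mathbb Z}$ such that $x_{i+1}\ne-x_i$.

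In the universal cover, each wall lies between translates of $\partial H'_s$ and $\partial H'_{-s}$, and the endpoints of a coded geodesic lie beyond these two lines. Hence a coded geodesic that meets the open collar crosses the wall. It does so within distance $1/2$ of the foot, at an angle less than $1/2$ from the normal. In particular, the time between the crossings $x_0$ and $x_1$ lies between $(r_{|x_0|}+r_{|x_1|})/2$ and $r_{|x_0|}+r_{|x_1|}+2$.

\emph{The potential.} Let $-u_s$ be the word obtained by negating each letter of $u_s$. For $|x_0|=s$, put
\[
 \varphi(x)=\begin{cases}-2s+2(s-1)q_s&\text{if $x_0x_1\cdots$ begins with $u_s$ or $-u_s$},\\-2s&\text{otherwise.}\end{cases}
\]
By induction, the sum of $\varphi$ over an occurrence of $\pm u_s$ is $-2s$. By \eqref{eq:choice}, $|\varphi(x)|\le Cr_{|x_0|}$.

The letter $j$ occurs at most $N_s/N_j$ times in $u_s$, and $\sum_jr_j/N_j<\infty$. So a geodesic reading $\pm u_s$ does so in time at most $CN_s$. A coded geodesic staying within distance $1$ of it meets the same collars and reads the same word. Since $\phi^t$ is $e^{|t|}$-Lipschitz, $\varphi$ is $e^{CN_s}$-Lipschitz on the coded crossings of the $s$th wall.

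Extend $\varphi$ to the vectors based on that wall within distance $1$ of the foot and within angle $1$ of the normal line. We can do so with the same supremum norm, with Lipschitz constant $e^{CN_s}$, and with zero boundary values. Let $\psi$ be a Lipschitz probability density supported in $[-1,1]$. For such vectors $v$, set
\[
 F(\phi^tv)=\frac4{r_s}\,\psi\Big(\frac{4t}{r_s}\Big)\varphi(v)\qquad(|t|\le r_s/4),
\]
and put $F=0$ elsewhere. These flow boxes are embedded and lie over disjoint collars, and $F$ is bounded. The $s$th piece is $e^{CN_s}$-Lipschitz and is supported at distance at least $r_s/4$ from $\bar o$. By \eqref{eq:choice}, condition \eqref{eq:holder} holds with $\alpha=1$ and $L=C\Theta$.

\emph{The pressure.} Invariant probabilities $\nu$ of the flow correspond to shift-invariant probabilities $\bar\nu$ with $\int r_{|x_0|}\dd\bar\nu<\infty$. By Abramov's formula, $P_\nu$ is a positive multiple of $h(\bar\nu)+\int\varphi\dd\bar\nu$. We show that this is nonpositive.

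Let $\varphi_n(x)=\varphi(x)$ if $|x_0|\le n$, and $\varphi_n(x)=-2|x_0|$ otherwise. Any two occurrences of words of the form $\pm u_s$ are nested or disjoint. So every sequence splits uniquely into blocks: the maximal occurrences of words $\pm u_s$ with $s\le n$, and the remaining single letters. At most four blocks begin with $\pm s$, and the sum of $\varphi_n$ over each is $-2s$. Since $\sum_{s\ge1}4e^{-2s}<1$, Gibbs' inequality bounds the entropy of the distribution of a block by the mean of $2s$. Inducing on the starting points of blocks gives $h(\bar\nu)+\int\varphi_n\dd\bar\nu\le0$. Dominated convergence gives the same inequality for $\varphi$.

Finally, let $\bar\nu_n$ be the periodic measure of $u_n$. It gives the letter $j$ frequency at most $1/N_j$, and $\int\varphi\dd\bar\nu_n=-2n/N_n\to0$. Since $\sum_jr_j/N_j<\infty$, these measures are tight and $r_{|x_0|}$ is uniformly integrable. The function $\varphi$ is locally constant, so a limit point $\bar\nu^+$ satisfies $\int r_{|x_0|}\dd\bar\nu^+<\infty$ and $\int\varphi\dd\bar\nu^+=0$. The corresponding invariant probability of the flow has $P_\nu\ge0$ and is therefore an equilibrium state. It uses only positive letters. Negating all letters gives a second, different equilibrium state.
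\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.
\bibitem{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975).
\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{BL} H.~Bruin and R.~Leplaideur, \emph{Renormalization, thermodynamic formalism and quasi-crystals in subshifts}, Comm. Math. Phys. 321 (2013).
\bibitem{BCFT} K.~Burns, V.~Climenhaga, T.~Fisher, and D.~J. Thompson, \emph{Unique equilibrium states for geodesic flows in nonpositive curvature}, Geom. Funct. Anal. 28 (2018).
\bibitem{CTW} V.~Climenhaga, D.~J. Thompson, and T.~Wang, \emph{Thermodynamic formalism for non-compact systems with expansivity and specification}, arXiv:2606.20405.
\bibitem{CS} Y.~Coud\`ene and B.~Schapira, \emph{Generic measures for geodesic flows on nonpositively curved manifolds}, J. \'Ec. polytech. Math. 1 (2014).
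\bibitem{GP} F.~Garc\'ia-Ramos and R.~Pavlov, \emph{Extender sets and measures of maximal entropy for subshifts}, J. Lond. Math. Soc. 100 (2019).
\bibitem{GST} S.~Gou\"ezel, B.~Schapira, and S.~Tapie, \emph{Pressure at infinity and strong positive recurrence in negative curvature}, Comment. Math. Helv. 98 (2023).
\bibitem{Ho} F.~Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. 228 (1977).
\bibitem{Kn} G.~Knieper, \emph{The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds}, Ann. of Math. 148 (1998).
\bibitem{LR} O.~E. Lanford and D.~Ruelle, \emph{Observables at infinity and states with short range correlations in statistical mechanics}, Comm. Math. Phys. 13 (1969).
\bibitem{LiPo} Y.~Lima and M.~Poletti, \emph{Homoclinic classes of geodesic flows on rank 1 manifolds}, Proc. Amer. Math. Soc. (2025).
\bibitem{LP} G.~Link and J.-C. Picaud, \emph{Ergodic geometry for non-elementary rank one manifolds}, Discrete Contin. Dyn. Syst. 36 (2016).
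\bibitem{LL} F.~Liu and X.~Liu, \emph{Measures of maximal entropy for geodesic flows on noncompact manifolds of nonpositive curvature}, arXiv:2610.37439.
\bibitem{OP} J.-P. Otal and M.~Peign\'e, \emph{Principe variationnel et groupes kleiniens}, Duke Math. J. 125 (2004).
\bibitem{PPS} F.~Paulin, M.~Pollicott, and B.~Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).
\bibitem{PS} C.~Pugh and M.~Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. 23 (1971).
\bibitem{Ri} F.~Riquelme, \emph{Ruelle's inequality in negative curvature}, Discrete Contin. Dyn. Syst. 38 (2018).
\bibitem{Su} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).
\bibitem{Wa} P.~Walters, \emph{An introduction to ergodic theory}, Springer, 1982.
\bibitem{Wu} W.~Wu, \emph{Patterson--Sullivan construction of equilibrium states and weighted counting in nonpositive curvature}, arXiv:2509.09924.
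\end{thebibliography}
\end{document}
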